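\documentclass[11pt]{amsart}

\usepackage{fullpage,enumitem}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\subs}[1]{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem. #1}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\one}{\bm 1}
\newcommand{\RHom}{R\mathcal Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{Polar loci of archimedean zeta functions and clean local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

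\begin{document}

\begin{abstract}
Budur, Shi, and Zuo showed that the polar locus of the archimedean zeta function of several holomorphic functions exponentiates onto the monodromy support locus. We give a short direct proof. One inclusion follows from Verdier duality, and the other from Stokes' formula and induction on hyperplane sections. We use neither $\mathcal D$-modules, nor the structure theorem for cohomology support loci, nor Barlet's theorem for one function, which is reproved along the way. The duality argument also gives the lower bound of Budur, Shi, and Zuo on polar orders.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix holomorphic functions $f_1,\ldots,f_r$ on an $n$-dimensional complex manifold $X$, and write $F=(f_1,\ldots,f_r)$ and $f=f_1\cdots f_r$. We assume only that $D=f^{-1}(0)$ is nowhere dense. Let $j:U=X\setminus D\to X$ be the inclusion. Each smooth top-degree form $\omega$ with compact support gives an \emph{archimedean zeta function}
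$$
Z_{F,\omega}(s)=\int_X|F|^{2s}\omega,\qquad |F|^{2s}=|f_1|^{2s_1}\cdots|f_r|^{2s_r}.
$$
The integral converges when all $\re s_i>0$, and it continues meromorphically to $\bC^r$. The \emph{polar locus} $P(Z_F)$ is the set of points where some $Z_{F,\omega}$ is not holomorphic. It is a union of hyperplanes. The \emph{polar order} of $Z_F$ along one of them is the supremum of the polar orders of the $Z_{F,\omega}$.

On the topological side, one has Sabbah's specialization complex $\psi_F\bC_X$. Its stalk cohomologies $\mathcal H^i(\psi_F\bC_X)_x$, for $x\in D$, are finitely generated modules over $A=\bC[t_1^{\pm1},\ldots,t_r^{\pm1}]$. The union of their supports $\Supp^i_x(\psi_F\bC_X)$ is the \emph{monodromy support locus} $S(F)\subset(\bC^*)^r$, see \ref{subSp}. For $r=1$ it consists of the local monodromy eigenvalues of $f$. The two sides are related by the map $\Exp(s)=(e^{2\pi\sqrt{-1}s_1},\ldots,e^{2\pi\sqrt{-1}s_r})$:

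\begin{theorem}[Budur--Shi--Zuo {\cite[Theorem 1.4]{BSZ25}}]\label{thmMain}
We have $\Exp(P(Z_F))=S(F)$.
\end{theorem}

\begin{theorem}[Budur--Shi--Zuo {\cite[Theorem 1.6]{BSZ25}}]\label{thmOrd}
Suppose that the hypersurface $C\subset(\bC^*)^r$ is an irreducible component of $\Supp^i_x(\psi_F\bC_X)$. Write $\ord^i_C(F,x)$ for the vanishing order along $C$ of the annihilator of $\mathcal H^i(\psi_F\bC_X)_x$. Then $Z_F$ has polar order at least $\ord^i_C(F,x)$ along some hyperplane $H$ with $\Exp(H)=C$.
\end{theorem}

In \cite{BSZ25} it is also assumed that $D$ has a finite Whitney stratification. Both statements are local on $X$, so this can be dropped.

The proof of Theorem \ref{thmMain} in \cite{BSZ25} combines several deep results. The inclusion $\subset$ passes through the Bernstein--Sato ideal $B_F$. It uses the functional equations of Sabbah \cite{Sab87} and Gyoja \cite{Gy}, and the equality $\Exp(Z(B_F))=S(F)$ of Budur--van der Veer--Wu--Zhou \cite{BVWZ}. The inclusion $\supset$ uses the density of torsion points in $S(F)$, from \cite{BW,BLSW}, and Sabbah's specialization theorem \cite{Sab90} to reduce to $r=1$. That case is a theorem of Barlet \cite{Bar}.

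\subs{Main result.} We prove Theorems \ref{thmMain} and \ref{thmOrd} without any of these results. For $\al\in\bC^r$, let $L_\al\subset\mathcal O_U$ be the rank one local system spanned by the branches of $F^\al=\prod_if_i^{\al_i}$. A local system $L$ on $U$ is called \emph{clean} if $j_!L\to Rj_*L$ is an isomorphism, that is, if $Rj_*L$ has zero stalks along $D$. Unwinding the definition of $S(F)$ shows that $L_\al$ is clean exactly when $\Exp(\al)\notin S(F)$. Theorem \ref{thmMain} then follows in a few lines from the next criterion, where $\one=(1,\ldots,1)$.

\begin{theorem}\label{thmClean}
For every $\al\in\bC^r$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $L_\al$ is clean;
\item none of the meromorphic functions $\tau\mapsto Z_{F,\omega}(\al+\tau\one)$ on $\bC$ has a pole at an integer.
\end{enumerate}
\end{theorem}

If there are no poles, multiplication by $|F|^{2\al}$ pairs meromorphic forms with their conjugates, with values in currents. By duality the identity of $Rj_*L_\al$ then factors through $j_!L_\al$, which gives (a). Conversely, assume (a). By induction on $n$, a leading polar coefficient is supported at isolated points. At such a point every meromorphic $n$-form is exact for the twisted differential, so the coefficient vanishes by Stokes' formula.

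Apart from resolution of singularities, we use only textbook facts on sheaves and distributions. For instance, the fact that $S(F)$ is a union of torsion-translated subtori becomes a consequence of Theorem \ref{thmMain} and Lemma \ref{lemCont}, instead of an ingredient. We do not reprove the finer statements on special poles in \cite[Theorem 5.7 (2), (3)]{BSZ25}.

\subs{Related work.} The idea of extending twisted forms across $D$ as currents, with poles as the obstruction, is Barlet's \cite{Bar}. The link between distribution-valued pairings and Verdier duality is due to Kashiwara \cite{Ka}. Sabbah \cite[\S4]{Sab02} combined Kashiwara's Hermitian duality with the $V$-filtration to give another approach to Barlet's theorem, and Davis--L\H orincz--Yang \cite{DLY} refined this using Hodge theory. These proofs rest on the non-degeneracy of a pairing on nearby cycles, whereas we need non-degeneracy only on $U$, where it is evident.

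The closest precedent for the pairing in \ref{subDual} is \cite[Lemma 3.2]{BSZ26}. There it is constructed for unitary local systems and normal crossings, under a condition on residues that excludes poles, and it is identified with Verdier duality. We apply the construction to a singular divisor and use its existence to force the vanishing of local cohomology. The last step of \ref{subStokes} is similar in spirit to \cite[Theorem 1.2]{DLY}, where a relation between the powers of $f$ at a single exponent rules out a pole. Reduction to a point by transversal slices is a standard device, which also appears in \cite{BSZ26}.

\subs{Layout.} Section \ref{secPre} contains three known lemmas, with proofs. Theorems \ref{thmClean} and \ref{thmMain} are proved in Section \ref{secProof}, and Theorem \ref{thmOrd} in Section \ref{secOrd}. Section \ref{secExa} has two examples.

\section{Preliminaries}\label{secPre}

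\subs{Meromorphic continuation.}\label{subCont} By partitions of unity, the three theorems above are local on $X$. We may therefore assume that $X$ is open in $\bC^n$ and, by \cite{Hi}, that it has a log resolution $\mu:Y\to X$. This is a proper holomorphic map from a manifold, biholomorphic over $U$, such that $E=\mu^{-1}(D)$ is a normal crossings divisor with finitely many components $E_l$, all smooth. We write $\tilde\jmath:U\to Y$ for the inclusion, so that $j=\mu\circ\tilde\jmath$. Let $a_l\in\bN^r\setminus\{0\}$ be the vector of vanishing orders of the $f_i\circ\mu$ along $E_l$, and put
$$
q(s)=\prod_l\sin(\pi\,a_l\cdot s).
$$

\begin{lemma}[Atiyah \cite{At}, Bernstein--Gelfand \cite{BG}]\label{lemCont}
The product $q(s)|F|^{2s}$ extends to an entire function of $s$ with values in distributions on $X$.
\end{lemma}

\begin{proof}
A partition of unity on $Y$ writes $Z_{F,\omega}(s)$ as a finite sum of integrals over charts in which, after renumbering, $E_l=\{w_l=0\}$ for $l\le p$ and $E=\{w_1\cdots w_p=0\}$. With $\sigma_l=a_l\cdot s$, each term has the form of the left-hand side of
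\begin{equation}\label{eqParts}
\int\prod_{l\le p}|w_l|^{2\sigma_l}\,\phi\,dV
=\int\prod_{l\le p}\frac{(-w_l)^k|w_l|^{2\sigma_l}}{(\sigma_l+1)\cdots(\sigma_l+k)}\;(\partial_{w_1}\cdots\partial_{w_p})^k\phi\,dV,
\end{equation}
where $\phi(w,s)$ is smooth, entire in $s$, and supported in a fixed compact set in $w$. The equality is integration by parts, valid when all $\re s_i\gg0$. The denominator divides $q$. So, after multiplication by $q$, the right-hand side is holomorphic where all $\re\sigma_l>-k/2$, and it is bounded locally uniformly in $s$ by a $C^{nk}$-norm of $\omega$. Now let $k$ grow.
\end{proof}

The zero locus of $q$ is a locally finite union of hyperplanes, and the polar locus of $Z_{F,\omega}$ is the union of some of them. All of them are transversal to the direction $\one$, since $a_l\cdot\one>0$.

Fix $\al\in\bC^r$. Call a form $\varphi$ \emph{admissible} if $\varphi=|f|^{-2k}\varphi_0$ with $k\in\bZ$ and $\varphi_0$ smooth, of any degree, on an open subset of $X$. Its support is by definition that of $\varphi_0$. By Lemma \ref{lemCont}, the current
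$$
[\varphi]_\tau=|F|^{2\al}|f|^{2\tau}\varphi=|F|^{2(\al+(\tau-k)\one)}\varphi_0
$$
continues meromorphically from $\re\tau\gg0$ to $\tau\in\bC$. Since $q$ is $\bZ^r$-periodic up to sign, \emph{the order of the pole at $\tau=0$ is bounded independently of $\varphi$}. For $\varphi$ of top degree and compact support, set $Z(\tau,\varphi)=\int_X[\varphi]_\tau$. Then $Z(\tau,|f|^{-2k}\omega)=Z_{F,\omega}(\al+(\tau-k)\one)$. Thus condition (b) of Theorem \ref{thmClean} says that all $Z(\tau,\varphi)$, or equivalently all currents $[\varphi]_\tau$, are holomorphic at $\tau=0$.

Let $\nabla=d+\sum_i\al_i\,d\log|f_i|^2\wedge{}$. This operator preserves admissible forms, and
\begin{equation}\label{eqLeib}
d[\varphi]_\tau=[\nabla\varphi]_\tau+\tau\,[\,d\log|f|^2\wedge\varphi\,]_\tau .
\end{equation}
Indeed, for $\re\tau\gg0$ this is the Leibniz rule for a $C^1$ form, and both sides are meromorphic in $\tau$.

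\subs{Duality and de Rham complexes.} Let $L$ be a local system of finite rank on $U$, with dual $L^\vee$. Adjunction gives $\RHom(j_!L,\bC_X)\simeq Rj_*L^\vee$. The functor $\RHom(-,\bC_X)$ is an involution on constructible complexes \cite[Proposition 3.4.3]{KS}, so there is an isomorphism
\begin{equation}\label{eqDual}
\RHom(Rj_*L^\vee,\bC_X)\simeq j_!L
\end{equation}
extending the obvious one on $U$. In particular, $L$ is clean if and only if $L^\vee$ is. Multiplication of functions identifies $L_\al^\vee$ with $L_{-\al}$.

Let $\Omega_X^\bullet$ and $\overline\Omega{}_X^\bullet$ denote the holomorphic and antiholomorphic forms. Consider the complexes
\begin{align*}
\Omega'&=\Omega_X^\bullet[1/f],&\nabla'&=d+\textstyle\sum_i\al_i\,(df_i/f_i)\wedge{},\\
\Omega''&=\overline\Omega{}_X^\bullet[1/\bar f\,],&\nabla''&=d+\textstyle\sum_i\al_i\,(d\bar f_i/\bar f_i)\wedge{}.
\end{align*}
Note that $\al$ is not conjugated in $\nabla''$. For local sections $\xi$ of $\Omega'$ and $\eta$ of $\Omega''$, the form $\xi\wedge\eta$ is admissible and
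\begin{equation}\label{eqProd}
\nabla(\xi\wedge\eta)=\nabla'\xi\wedge\eta+(-1)^{\deg\xi}\,\xi\wedge\nabla''\eta .
\end{equation}
On $U$, the Poincar\'e lemma shows that $\Omega'$ resolves $L_{-\al}$, and that $\Omega''$ resolves $L_\al$, embedded by $v\mapsto|F|^{-2\al}v$.

\begin{lemma}[Grothendieck \cite{Gro}, Deligne \cite{De}]\label{lemComp}
The adjunction morphisms $\Omega'\to Rj_*L_{-\al}$ and $\Omega''\to Rj_*L_\al$ are isomorphisms in the derived category.
\end{lemma}

\begin{proof}
The second statement is the complex conjugate of the first one for $\bar\al$, so we treat $\Omega'$.

Suppose first that $D=\{w_1\cdots w_p=0\}$ in a polydisc, and compare stalks at the origin. After multiplying by a holomorphic unit, we have $\nabla'=d+\sum_{l\le p}\beta_l\,(dw_l/w_l)\wedge{}$ with $\beta_l\in\bC$. Write forms in the frame $dw_1/w_1,\ldots,dw_p/w_p,dw_{p+1},\ldots,dw_n$. The complement of $D$ in a polydisc is Stein, so the stalk of $Rj_*L_{-\al}$ is computed by forms with convergent Laurent series as coefficients. The stalk of $\Omega'$ is the subcomplex where the exponents are bounded below. For $l\le p$, let $\iota_l$ be contraction with $w_l\partial_{w_l}$. Then $\nabla'\iota_l+\iota_l\nabla'$ multiplies the coefficient of $w^k$ by $k_l+\beta_l$. Division by the non-zero numbers $k_l+\beta_l$ preserves convergence, so in either complex the terms with $k_l\ne-\beta_l$ form an acyclic direct summand. Removing these summands for $l=1,\ldots,p$ in turn leaves the same complex on both sides.

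In general, the sheaves $R^i\mu_*\Omega_Y^k$ for $i>0$, and the kernel and cokernel of $\Omega_X^k\to\mu_*\Omega_Y^k$, are coherent by Grauert's theorem \cite{GR} and supported on $D$. Hence they vanish once $f$ is inverted. Inverting $f$ is a filtered direct limit, so it commutes with $R^i\mu_*$ for the proper map $\mu$. Therefore $\Omega'\simeq R\mu_*\Omega'_Y$, where $\Omega'_Y$ is the complex attached to $F\circ\mu$. By the first case this is $R\mu_*R\tilde\jmath_*L_{-\al}=Rj_*L_{-\al}$.
\end{proof}

\subs{Monodromy support.}\label{subSp} On $(\bC^*)^r$ take the local system of free rank one $A$-modules with monodromy $t_i$ around the $i$-th coordinate hyperplane, and let $\cL$ be its pullback to $U$ under $F$. The specialization complex of \cite{Sab90} is $\psi_F\bC_X=(Rj_*\cL)|_D$. Its cohomology sheaves are locally constant on the strata of a Whitney stratification of $D$. Only finitely many strata meet a small neighborhood of a point, so after shrinking $X$ the set $S(F)=\bigcup_{i,x}\Supp^i_x(\psi_F\bC_X)$ is closed.

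For $x\in D$, let $U_x$ be the intersection of $U$ with a small ball around $x$. By the local conic structure of analytic sets, shrinking the ball induces a homotopy equivalence, and $U_x$ has the homotopy type of a finite CW complex. The cellular cochains with coefficients in $\cL$ form a bounded complex $K_x$ of finite free $A$-modules, and for every $A$-algebra $R$ we have
\begin{equation}\label{eqK}
H^i(K_x\otimes_AR)=H^i(U_x,\cL\otimes_AR)=R^ij_*(\cL\otimes_AR)_x .
\end{equation}

\begin{lemma}[cf. \cite{Bud,LM}]\label{lemSupp}
The local system $L_\al$ is clean if and only if $\Exp(\al)\notin S(F)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subset A$ be the ideal of $\Exp(\al)$, so that $\cL/\mathfrak m\cL\simeq L_\al$. By \eqref{eqK}, we must show that $K=(K_x)_{\mathfrak m}$ is exact if and only if $K/\mathfrak mK$ is. If $K$ is exact, it is contractible, and so is $K/\mathfrak mK$. Otherwise, take the largest $i$ with $H^i(K)\neq0$. Then $H^i(K/\mathfrak mK)=H^i(K)/\mathfrak mH^i(K)$ is non-zero by Nakayama's lemma.
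\end{proof}

\section{Clean local systems and poles}\label{secProof}

In this section we prove the two implications of Theorem \ref{thmClean} and deduce Theorem \ref{thmMain}.

\subs{Proof of Theorem \ref{thmClean}, (b) $\Rightarrow$ (a).}\label{subDual} By assumption, all currents $[\varphi]_\tau$ are holomorphic at $\tau=0$. So the last term of \eqref{eqLeib} vanishes there. Together with \eqref{eqProd}, this shows that
$$
\xi\otimes\eta\longmapsto[\xi\wedge\eta]_0
$$
is a morphism of complexes from $\Omega'\otimes_\bC\Omega''$ to the de Rham complex of currents on $X$, which resolves $\bC_X$. By Lemma \ref{lemComp}, it defines a morphism
$$
Rj_*L_{-\al}\otimes Rj_*L_\al\longrightarrow\bC_X
$$
in the derived category. On $U$ it sends $u\otimes v$ to $|F|^{2\al}\,u\,|F|^{-2\al}v=uv$. By \eqref{eqDual}, we obtain a morphism $Rj_*L_\al\to j_!L_\al$ which is the identity on $U$.

An endomorphism of $Rj_*L_\al$ is determined by its restriction to $U$, because $Rj_*$ is right adjoint to $j^{-1}$. Hence the composition
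$$
Rj_*L_\al\longrightarrow j_!L_\al\longrightarrow Rj_*L_\al
$$
is the identity. The middle term has zero stalks along $D$, so $Rj_*L_\al$ does too. \qed

\subs{Hyperplane sections.} For the converse we need to pass to lower dimension. Suppose that $0\in X\subset\bC^n$ and let $z$ be one of the coordinates. Put $X_c=X\cap\{z=c\}$ and $F_c=F|_{X_c}$.

\begin{lemma}\label{lemSlice}
If $X$ is a sufficiently small neighborhood of $0$, then:
\begin{enumerate}
\item For $c\ne0$, the set $D\cap X_c$ is nowhere dense in $X_c$, and condition (a) for $F$ implies condition (a) for $F_c$.
\item If $F_c$ satisfies condition (b) for all $c\neq0$, then $Z(\tau,\varphi)$ is holomorphic at $\tau=0$ for every admissible top-degree form $\varphi$ with compact support in $\{z\ne0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $z\circ\mu$ to each of the finitely many manifolds $E_I=\bigcap_{l\in I}E_l$, including $E_\emptyset=Y$. A holomorphic function is locally constant on its critical locus. So, in a neighborhood of $\mu^{-1}(0)$, these restrictions have no critical value other than $0$. Since $\mu$ is proper, this neighborhood is all of $Y$ after shrinking $X$. Thus every point of $Y$ with $z\circ\mu\neq0$ has a chart in which
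\begin{equation}\label{eqChart}
E=\{w_1\cdots w_p=0\},\qquad z\circ\mu=w_n,\qquad p<n .
\end{equation}

(1) Let $Y_c=\mu^{-1}(X_c)$. By \eqref{eqChart}, $Y_c\setminus E$ is dense in $Y_c$. As $\mu$ is surjective, $X_c\setminus D$ is dense in $X_c$. Also by \eqref{eqChart}, the pair $(Y,E)$ is locally the product of $(Y_c,E\cap Y_c)$ with a disc. Hence the formation of $R\tilde\jmath_*L_\al$ commutes with restriction to $Y_c$. By proper base change, the formation of $Rj_*L_\al=R\mu_*R\tilde\jmath_*L_\al$ commutes with restriction to $X_c$.

(2) Write $\varphi=\psi\wedge dz\wedge d\bar z$, where $\psi$ involves neither $dz$ nor $d\bar z$. Let $Z_c(\tau)$ be the function $Z(\tau,\psi|_{X_c})$ attached to $F_c$. For $\re\tau\gg0$, Fubini's theorem gives
$$
Z(\tau,\varphi)=\int_\bC Z_c(\tau)\,dc\wedge d\bar c .
$$
Cover the preimage of the support of $\varphi$ by finitely many charts \eqref{eqChart}, and apply \eqref{eqParts} in the variables $w_1,\ldots,w_{n-1}$, with $w_n=c$ as a parameter. This shows that $q(\al+\tau\one)Z_c(\tau)$ is entire in $\tau$ and continuous in $(\tau,c)$. It vanishes for $c$ outside a compact subset of $\bC^*$. So the displayed identity holds whenever $q(\al+\tau\one)\ne0$. By Cauchy's formula on a small circle around $\tau=0$, each Laurent coefficient of $Z(\tau,\varphi)$ is the integral of the corresponding coefficient of $Z_c(\tau)$. The polar coefficients of $Z_c(\tau)$ are zero by assumption.
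\end{proof}

\subs{Proof of Theorem \ref{thmClean}, (a) $\Rightarrow$ (b).}\label{subStokes} We use induction on $n$. Condition (b) is local, and it is clear where $D$ is empty. This covers $n=0$. So let $X$ be a neighborhood of $0\in D$ in $\bC^n$, small enough for Lemma \ref{lemSlice} to apply to each of the coordinates $z_1,\ldots,z_n$.

Suppose that (b) fails. Let $m\ge1$ be the largest order of a pole at $\tau=0$ among all $Z(\tau,\varphi)$, which is finite by \ref{subCont}. Let $T(\varphi)$ be the coefficient of $\tau^{-m}$ in $Z(\tau,\varphi)$. We will show that $T=0$, a contradiction.

The sets $\{z_i\ne0\}$ cover $X\setminus\{0\}$. Therefore Lemma \ref{lemSlice}, the induction hypothesis, and a partition of unity give
\begin{equation}\label{eqPoint}
T(\varphi)=0\quad\text{if $\varphi$ vanishes near $0$.}
\end{equation}

Let $\xi$ and $\eta$ be germs at $0$ of sections of degree $n$ of $\Omega'$ and $\Omega''$. They are closed for degree reasons. Since $L_{-\al}=L_\al^\vee$ is clean, the stalk of $\Omega'$ at $0$ is exact by Lemma \ref{lemComp}. Hence $\xi=\nabla'\theta$ for some germ $\theta$. Choose a smooth function $\chi$ with small compact support, equal to $1$ near $0$. The differential of a compactly supported current has integral zero, so \eqref{eqLeib} applied to $\chi\,\theta\wedge\eta$ gives
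$$
0=Z(\tau,\chi\,\xi\wedge\eta)+Z(\tau,d\chi\wedge\theta\wedge\eta)+\tau\,Z(\tau,\chi\,d\log|f|^2\wedge\theta\wedge\eta).
$$
Take the coefficient of $\tau^{-m}$. The second term contributes nothing by \eqref{eqPoint}, and the third contributes nothing because $m$ is maximal. Thus
\begin{equation}\label{eqMon}
T(\chi\,\xi\wedge\eta)=0 .
\end{equation}

Now fix $k\in\bZ$ and write $d\bm z=dz_1\wedge\cdots\wedge dz_n$. By \eqref{eqPoint}, the distribution $g\mapsto T(|f|^{-2k}g\,d\bm z\wedge d\bar{\bm z})$ is supported at $0$. So it depends only on a finite Taylor polynomial of $g$ at $0$. Taking $\xi=\bm z^af^{-k}d\bm z$ and $\eta=\bar{\bm z}^b\bar f^{-k}d\bar{\bm z}$ in \eqref{eqMon}, we see that it vanishes on every monomial $\bm z^a\bar{\bm z}^b$. Hence it is zero. As $k$ is arbitrary, $T=0$. \qed

\subs{Proof of Theorem \ref{thmMain}.} If $\Exp(\al)\notin\Exp(P(Z_F))$, then every $Z_{F,\omega}$ is holomorphic at every point of $\al+\bZ\one$. By Theorem \ref{thmClean} and Lemma \ref{lemSupp}, $\Exp(\al)\notin S(F)$.

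For the other inclusion, we work locally and may assume that $S(F)$ is closed. Let $H$ be a polar hyperplane of some $Z_{F,\omega}$. For $\al$ in a dense subset of $H$, the function $Z_{F,\omega}$ is, near $\al$, a unit divided by a positive power of an equation of $H$. For such $\al$ the function $Z_{F,\omega}(\al+\tau\one)$ has a pole at $\tau=0$. So $\Exp(\al)\in S(F)$, again by Theorem \ref{thmClean} and Lemma \ref{lemSupp}. Since $S(F)$ is closed, it contains $\Exp(H)$. \qed

\section{Polar orders}\label{secOrd}

To prove Theorem \ref{thmOrd}, we repeat \ref{subDual} with $\tau$ as a nilpotent parameter. The resulting local systems are those of Beilinson's construction of nearby cycles \cite{Bei}; compare the pairings in \cite[\S3]{Sab02}. For $\al\in\bC^r$ and $N\ge1$, make $R=\bC[\tau]/(\tau^N)$ an $A$-algebra by $t_i\mapsto e^{2\pi\sqrt{-1}(\al_i+\tau)}$.

\begin{proposition}\label{propOrd}
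If no $Z(\tau,\varphi)$ has a pole of order $\ge N$ at $\tau=0$, then $\tau^{N-1}$ annihilates the cohomology of $K_x\otimes_AR$ for every $x\in D$.
\end{proposition}

\begin{proof}
Let $L_\pm\subset\mathcal O_U\otimes R$ be spanned over $R$ by the branches of $F^{\pm(\al+\tau\one)}$. Then $L_+\simeq\cL\otimes_AR$. For local sections $u$ of $L_-$ and $v$ of $L_+$, let $\langle u,v\rangle$ be the coefficient of $\tau^{N-1}$ in $uv\in R$. This is a perfect pairing of $\bC$-local systems.

Equip $\Omega'\otimes R$ and $\Omega''\otimes R$ with the differentials obtained by replacing $\al$ with $\al+\tau\one$. On $U$ they resolve $L_-$ and $L_+$, the latter embedded by $v\mapsto|F|^{-2(\al+\tau\one)}v$. Filtering by powers of $\tau$ and using Lemma \ref{lemComp}, we see that they represent $Rj_*L_-$ and $Rj_*L_+$.

Given local sections $\xi$ and $\eta$ of these complexes, lift them to polynomials in $\tau$, and take the constant term of the Laurent series of $[\xi\wedge\eta]_\tau$. By the hypothesis, this current does not depend on the lifts. By \eqref{eqLeib} and \eqref{eqProd} we obtain a morphism of complexes, and hence a morphism $Rj_*L_-\otimes_\bC Rj_*L_+\to\bC_X$. On $U$ it sends $u\otimes v$ to the constant term of $uv$, which is $\langle u,\tau^{N-1}v\rangle$. As in \ref{subDual}, it follows that the endomorphism $\tau^{N-1}$ of $Rj_*L_+$ factors through $j_!L_+$. So it is zero on the stalk at $x$, and \eqref{eqK} finishes the proof.
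\end{proof}

\subs{Proof of Theorem \ref{thmOrd}.} Shrink $X$ around $x$ as in \ref{subCont}, which cannot increase polar orders. Let $W=\bigcup_l\{t^{a_l}=1\}\subset(\bC^*)^r$. The irreducible components of $W$ are the images under $\Exp$ of the hyperplanes in $\{q=0\}$. By Theorem \ref{thmMain} we have $S(F)\subset W$. So $C$ is one of these components, and $K_x$ has torsion cohomology.

Let $h\in A$ be an irreducible equation of $C$, and let $N=\ord_C^i(F,x)\geq 1$. Over the discrete valuation ring $A_{(h)}$, the complex $K_x$ is a direct sum of shifts of complexes $A_{(h)}\xrightarrow{h^e}A_{(h)}$. By the definition of $N$, one of them has $e=N$. This decomposition is already defined over $A[1/g]$ for some $g\notin(h)$.

Choose $\al$ such that $\Exp(\al)$ lies on $C$, but not on $\{g=0\}$ or on another component of $W$. In $R$, the element $g$ becomes a unit and $h$ becomes a multiple of $\tau$. So $K_x\otimes_AR$ has a direct summand $R\xrightarrow{0}R$, whose cohomology is not annihilated by $\tau^{N-1}$. By Proposition \ref{propOrd}, there are $\omega$ and $k\in\bZ$ such that $Z_{F,\omega}(\al-k\one+\tau\one)$ has a pole of order at least $N$ at $\tau=0$.

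By the choice of $\al$, exactly one hyperplane $H$ of $\{q=0\}$ passes through $\al-k\one$, and $\Exp(H)=C$. Since $H$ is transversal to $\one$, the polar order of $Z_{F,\omega}$ along $H$ is at least $N$. \qed

\section{Examples}\label{secExa}

\begin{example}
Let $f_1,\ldots,f_r$ be pairwise non-proportional linear forms on $\bC^2$, with $r\ge3$, and write $\lambda=\Exp(\al)$. At a non-zero point $x$ of the $i$-th line, $U_x$ is homotopy equivalent to a circle with monodromy $\lambda_i$. At the origin it is homotopy equivalent to $S^1\times M$, where $M$ is a sphere with $r$ punctures and the monodromy along $S^1$ is $\lambda_1\cdots\lambda_r$. The Euler characteristic of $M$ is non-zero, so by the K\"unneth formula $L_\al$ has non-zero cohomology on $U_0$ exactly when $\lambda_1\cdots\lambda_r=1$. Hence
$$
\Exp(P(Z_F))=\Big\{(t_1\cdots t_r-1)\prod_{i=1}^r(t_i-1)=0\Big\}.
$$
\end{example}

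\begin{example}
Let $r=1$, $f=z_1^2z_2^3$, and $\al=-1/2$. The monodromy of $L_\al$ around $\{z_2=0\}$ is $-1$, so the stalk of $Rj_*L_\al$ at the origin is zero. Nevertheless $-1/2$ is a pole on every neighborhood of the origin. Its residue is supported on $\{z_1=0\}$, and $L_\al$ fails to be clean at the other points of this line. Thus the vanishing of a single stalk is not enough in \ref{subStokes}, and the reduction to \eqref{eqPoint} is needed.
\end{example}

\end{document}
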